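\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQbar}{\overline{\QQ}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rd}{rd}

\begin{document}

\title{Generalized Fibonacci polynomials and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial $X^k-X^{k-1}-\cdots-X-1$ has been conjectured to have
Galois group $S_k$ over the rationals for every $k\ge 2$. Martin
proved this when $k$ is even or prime. In this paper we prove the
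conjecture for all $k$. It follows from an extension of Osada's theorem
on trinomials in which a bounded amount of wild ramification is allowed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All Galois groups of polynomials are taken over $\QQ$ and are regarded
as permutation groups on the roots. For an integer $k\ge 2$ let
\[
F_k=X^k-X^{k-1}-\cdots-X-1 .
\]
This is the characteristic polynomial of the $k$-generalized Fibonacci
sequence, in which each term is the sum of the $k$ preceding ones. By a
theorem of Brauer \cite{Brauer} it is irreducible over $\QQ$. Its
positive root is a Pisot number, namely the golden ratio if $k=2$ and
the tribonacci constant if $k=3$.

A conjecture going back to Wolfram \cite{Wolfram} predicts that the
Galois group of $F_k$ is always the symmetric group $S_k$. After work of
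Cipu and Luca \cite{CipuLuca} on this group, Martin \cite{Martin} proved
the conjecture when $k$ is even and when $k$ is prime. We know of no
earlier proof that covers the odd composite values of $k$. The field
generated by a root of $F_k$ also occurs in geometry, through the
Arnoux--Yoccoz surface of genus $k\ge 3$. In this context Bary-Soroker,
Shusterman, and Zannier \cite[Appendix]{HooperWeiss} showed that $\QQ$
is its only totally real subfield.

Our main result settles the conjecture.

\begin{theorem}\label{thm:fib}
For every $k\ge 2$ the Galois group of $F_k$ is $S_k$.
\end{theorem}

In particular, the field generated by a root of $F_k$ has no subfields
besides $\QQ$ and itself, and $F_k$ is not solvable by radicals if
$k\ge 5$. By Chebotarev's theorem, the primes modulo which $F_k$ is
irreducible have density $1/k$.

The inverses of the roots of $F_k$ are roots of $X^{k+1}-2X+1$, so
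Theorem \ref{thm:fib} is a statement about a factor of a trinomial. We
work in the following setting. A trinomial
\begin{equation}\label{eq:trinomial}
f=X^n+aX^m+b\in\ZZ[X],\qquad n>m\ge 1,\quad \gcd(n,m)=1,\quad ab\ne 0,
\end{equation}
is called \emph{standard} if $m=1$ or $b=\pm1$. We attach to it the
positive integer
\[
\delta(f)=\gcd\bigl((n-m)a,\,nb\bigr).
\]
An irreducible standard trinomial with $\delta(f)=1$ has Galois group
$S_n$. This is contained in the work of Osada \cite{Osada}; see also
Nart and Vila \cite{NartVila} for $m=1$. The best known example is
$X^n-X-1$. In this situation every non-trivial inertia group is
generated by a transposition. The inertia groups generate the Galois
group, and a transitive group generated by transpositions is symmetric.
We refer to Serre \cite[\S4.4]{SerreTopics} for an account of this
argument, and to Kondo \cite{Kondo} for the related case of fields with
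squarefree discriminant. Other criteria for trinomials, based on
multiple transitivity, are due to Cohen, Movahhedi, and Salinier
\cite{CMS}.

The trinomial $X^{k+1}-2X+1$ has $\delta=1$ if $k$ is even. If $k$ is
odd, then $\delta=2$ and the trinomial is a square modulo $2$, so the
argument above does not apply. We determine the Galois group in this
case as well, for all degrees and for all irreducible factors.

\begin{theorem}\label{thm:two}
Let $f$ be a standard trinomial with $\delta(f)\le 2$. Let $g$ be an
irreducible factor of $f$ over $\QQ$ of degree $k$, and let $K$ be the
field generated by a root of $g$. The Galois group of $g$ is
\begin{enumerate}
\item the symmetric group $S_k$ if $\sqrt{-1}\notin K$, and
\item the wreath product $S_{k/2}\wr S_2$ if $\sqrt{-1}\in K$.
\end{enumerate}
\end{theorem}

The second case does occur with $k>2$, as we show in Section
\ref{sec:two}. The hypothesis cannot be relaxed to $\delta(f)\le 3$,
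since $X^3-3X+1$ has cyclic Galois group. Nevertheless, up to
$\delta(f)=22$ every exception is explained by one of finitely many
subfields.

\begin{theorem}\label{thm:twentytwo}
There is a finite set $\mathcal{M}$ of number fields with the following
property. Let $f$ be a standard trinomial with $\delta(f)\le 22$, and
let $g$, $k$, and $K$ be as in Theorem \ref{thm:two}. Then $K$ has a
subfield $M\in\mathcal{M}$ such that the Galois group $G$ of $g$
satisfies
\[
(S_{k/r})^r\subseteq G\subseteq S_{k/r}\wr S_r,
\qquad\text{where } r=[M:\QQ].
\]
In particular, there is an absolute constant $r_0$ such that $G=S_k$
whenever $k$ has no prime factor less than or equal to $r_0$.
\end{theorem}

Neither theorem restricts the size of the coefficients of $f$.

The proofs do not determine the inertia groups at the primes dividing
$\delta(f)$. We consider instead the normal subgroup generated by
inertia at all the other primes. It is a product of symmetric groups,
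and its orbits correspond to a subfield $M\subseteq K$ that is
unramified outside $\delta(f)$. This is explained in Section
\ref{sec:groups}.

In Section \ref{sec:ram} we show that the primes dividing $\delta(f)$
contribute at most about $\delta(f)$ to the root discriminant of $K$,
however large their ramification indices are. The root discriminant of
$M$ obeys the same bound. In Section \ref{sec:proofs} we compare it with
the lower bounds of Minkowski and Odlyzko, which leave few
possibilities for $M$. Such a comparison is a familiar way of excluding
fields with restricted ramification; see Tate \cite{Tate}.

The same method gives the Galois group of $(X^n-2X^m+1)/(X-1)$ for
coprime $n$ and $m$ whenever this polynomial is irreducible,
cf.\ Corollary \ref{cor:schinzel}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transpositions and Discriminants}\label{sec:groups}

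\subsection{A Subfield Criterion}

For a number field $K$ we write $D_K$ for the absolute value of its
discriminant and $\rd(K)=D_K^{1/[K:\QQ]}$ for its root discriminant. If
$\Sigma$ is a set of primes, then $D_{K,\Sigma}$ is the largest divisor
of $D_K$ all of whose prime factors lie in $\Sigma$.

We begin with a standard fact.

\begin{lemma}\label{lem:transp}
Let $G$ be a transitive permutation group on a set of $k$ elements, and
let $N$ be a normal subgroup generated by a set of transpositions. Let
$\Omega_1,\dots,\Omega_r$ be the orbits of $N$. Then
\[
N=\Sym(\Omega_1)\times\cdots\times\Sym(\Omega_r),
\]
and $G$ permutes the $\Omega_j$ transitively. In particular, each of
them has $k/r$ elements.
\end{lemma}

\begin{proof}
Join two points by an edge if they are exchanged by one of the
generating transpositions. The connected components of this graph are
the $\Omega_j$. The transpositions along the edges of a connected graph
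generate the symmetric group on its vertices, which gives the first
claim. The group $G$ permutes the orbits of $N$ because $N$ is normal,
and it does so transitively because $G$ is transitive.
\end{proof}

\begin{proposition}[Subfield Criterion]\label{prop:criterion}
Let $g\in\QQ[X]$ be irreducible of degree $k$ with Galois group $G$, and
let $K$ be the field generated by a root of $g$. Let $\Sigma$ be a set of
primes. Suppose that each inertia subgroup of $G$ above a prime
$p\notin\Sigma$ is trivial or generated by a transposition. Then $K$ has
a subfield $M$, of degree $r$ say, such that
\begin{enumerate}
\item every prime $p\notin\Sigma$ is unramified in $M$,
\item $\rd(M)\le D_{K,\Sigma}^{1/k}$, and
\item $(S_{k/r})^r\subseteq G\subseteq S_{k/r}\wr S_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the splitting field of $g$ and put $H=\Gal(L/K)$. We identify
the set of roots of $g$ with $G/H$. Let $N$ be generated by all inertia
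subgroups above all primes outside $\Sigma$. This family of subgroups is
stable under conjugation, so $N$ is normal in $G$. By hypothesis $N$ is
generated by a possibly empty set of transpositions.

We define $M$ as the fixed field of the subgroup $NH$, so that
$M=K\cap L^N$. The field $L^N$ is unramified at every prime outside
$\Sigma$, and (1) follows.

By the formula for the discriminant in a tower,
$D_M^{k/r}$ divides $D_K$; see \cite[Chapter III, \S4]{SerreLF}. All
prime factors of $D_M$ lie in $\Sigma$ by (1). So $D_M^{k/r}$ divides
$D_{K,\Sigma}$, which yields (2).

The number of orbits of $N$ on $G/H$ is $[G:NH]=r$. Thus (3) is a
consequence of Lemma \ref{lem:transp}.
\end{proof}

\subsection{Some Facts on Small Discriminants}

We need one local upper bound and two global lower bounds. Let $v$ be
the valuation on $\QQbar_p$ with $v(p)=1$. For a finite extension
$E/\QQ_p$ let $d(E)$ be the valuation of a generator of its different.
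If $e$ is the ramification index of $E/\QQ_p$, then
\begin{equation}\label{eq:hensel}
d(E)\le 1-\frac1e+v(e)
\end{equation}
by \cite[Chapter III, \S6, Proposition 13 and the remarks following
it]{SerreLF}.

Suppose that $K$ is generated by a root of the irreducible polynomial
$g\in\QQ[X]$. The $p$-part of $D_K$ is the product of the discriminants
of the completions $E$ of $K$ above $p$. The discriminant of $E$ has
valuation $[E:\QQ_p]\,d(E)$, and $E$ accounts for $[E:\QQ_p]$ of the
roots of $g$ in $\QQbar_p$. Therefore
\begin{equation}\label{eq:localglobal}
v(D_K)=\sum_{\alpha\in\QQbar_p,\ g(\alpha)=0}d\bigl(\QQ_p(\alpha)\bigr).
\end{equation}

Minkowski's bound states that a number field $M$ of degree $r$ satisfies
\begin{equation}\label{eq:minkowski}
D_M\ge c_r,\qquad\text{where}\quad
c_r=\Bigl(\frac{\pi}{4}\Bigr)^{r}\Bigl(\frac{r^r}{r!}\Bigr)^2 .
\end{equation}

\begin{lemma}\label{lem:smalltwo}
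Let $M$ be a number field in which every odd prime is unramified. If
$\rd(M)\le 2^{4/3}$, then $M=\QQ$ or $M=\QQ(\sqrt{-1})$.
\end{lemma}

\begin{proof}
Let $r=[M:\QQ]$. If $r=2$, then $M$ is $\QQ(\sqrt{-1})$ or
$\QQ(\sqrt{\pm2})$. The last two fields have root discriminant
$2^{3/2}>2^{4/3}$.

Suppose $r=3$. We apply \eqref{eq:hensel} and \eqref{eq:localglobal}
with $p=2$. At most one completion of $M$ is ramified. If it has $e=3$,
then $v(D_M)\le 3\cdot\frac23=2$, and if it has $e=2$, then
$v(D_M)\le 2\cdot\frac32=3$. As $D_M$ is a power of $2$ we find
$D_M\le 8$. But $c_3>9$, so this contradicts \eqref{eq:minkowski}.

Finally, $c_4>43>2^{16/3}$, and
\[
\frac{c_{r+1}}{c_r}=\frac{\pi}{4}\Bigl(1+\frac1r\Bigr)^{2r}\ge\pi>2^{4/3}
\]
for all $r\ge 1$. Hence $c_r>2^{4r/3}$ for all $r\ge 4$, and
\eqref{eq:minkowski} excludes these degrees too.
\end{proof}

\begin{lemma}\label{lem:odlyzko}
For every $C\ge 1$ there are only finitely many number fields $M$ with
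$D_M\le C\cdot 22^{[M:\QQ]}$.
\end{lemma}

\begin{proof}
The unconditional estimates of Odlyzko, Serre, and Poitou give
\[
\liminf_{[M:\QQ]\to\infty}\rd(M)\ge 4\pi\exp(\gamma)>22.3,
\]
where $\gamma$ is Euler's constant; see \cite{Odlyzko}. So the fields in
question have bounded degree. Their discriminants are then bounded, and
Hermite's theorem shows that there are finitely many of them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ramification in Trinomial Fields}\label{sec:ram}

In this section $f$ is a standard trinomial as in \eqref{eq:trinomial}
and $\delta=\delta(f)$. We fix a monic irreducible factor $g\in\ZZ[X]$
of $f$ of degree $k$, and we let $K$ be the field generated by one of
its roots. Both subsections rest on the polynomial
\begin{equation}\label{eq:u}
u=nf-Xf'=(n-m)aX^m+nb=\delta\,(AX^m+B),
\end{equation}
where $A$ and $B$ are coprime non-zero integers.

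\subsection{Primes not Dividing \texorpdfstring{$\delta$}{delta}}

The next lemma is the local step in Osada's argument \cite{Osada}. We
include a proof, because $f$ need not be irreducible here.

\begin{lemma}\label{lem:inertia}
If $p\nmid\delta$, then each inertia subgroup above $p$ of the Galois
group of $g$ is trivial or generated by a transposition.
\end{lemma}

\begin{proof}
A bar denotes reduction modulo $p$. We claim that $\bar f$ has at most
one multiple root in $\overline{\FF}_p$, and that such a root has
multiplicity $2$.

Let $\xi$ be a root of $\bar f$ of multiplicity $\mu\ge 2$. Then
$(X-\xi)^{\mu-1}$ divides $\bar f$ and $\bar f'$, and so it divides
$\bar u$. We have $\bar u\ne 0$ since $p\nmid\delta$. If $m=1$, then
$\deg\bar u\le 1$ and the claim follows.

Now let $b=\pm1$, so that $\xi\ne0$. The non-zero polynomial $\bar u$
vanishes at $\xi$. Hence neither $(n-m)a$ nor $nb$ is divisible by $p$,
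and $\xi^m=-B/A$ in $\overline{\FF}_p$. The equation $\bar f'(\xi)=0$
gives $n\xi^{n-m}=-ma$. Its left-hand side is non-zero, so $p\nmid m$.
Thus $\bar u$ is separable and $\mu=2$. Moreover, both $\xi^m$ and
$\xi^{n-m}$ are determined by $f$. Since $\gcd(m,n-m)=1$, so is $\xi$.
This proves the claim.

Let $\mathfrak{P}$ be a prime above $p$ in the splitting field of $g$. By
the claim, the roots of $g$ are pairwise incongruent modulo
$\mathfrak{P}$, with the possible exception of a single pair. An element
of the inertia group of $\mathfrak{P}$ maps each root to a congruent
root. It is therefore the identity or the transposition of that pair.
\end{proof}

\subsection{Primes Dividing \texorpdfstring{$\delta$}{delta}}

Let $p$ be a prime dividing $\delta$, let $v$ be the valuation on
$\QQbar_p$ with $v(p)=1$, and put $s=v(\delta)\ge1$. Congruences in
$\QQbar_p$ are taken modulo the maximal ideal. We call a root
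$\alpha\in\QQbar_p$ of $f$ \emph{exceptional} if $v(f'(\alpha))>s$. This
includes the case $f'(\alpha)=0$. The number of such roots is bounded
independently of $n$.

\begin{lemma}\label{lem:exceptional}
The trinomial $f$ has at most $p^s$ exceptional roots.
\end{lemma}

\begin{proof}
Every root $\alpha$ of $f$ is non-zero and integral. By \eqref{eq:u} we
have $\alpha f'(\alpha)=-\delta(A\alpha^m+B)$. So $\alpha$ is
exceptional if and only if
\begin{equation}\label{eq:exceptional}
v(A\alpha^m+B)>v(\alpha).
\end{equation}
We may assume that an exceptional root $\alpha$ exists. Then
$A\alpha^m+B\equiv0$. As $A$ and $B$ are coprime, this forces
$p\nmid A$. In other words,
\begin{equation}\label{eq:s}
s=v\bigl((n-m)a\bigr).
\end{equation}

Suppose first that $b=\pm1$. Then $\alpha$ is a unit, so $p\nmid B$ and
$v(n)=s$. As $\gcd(n,m)=1$ we have $p\nmid n-m$, and \eqref{eq:s} gives
$p\mid a$. Thus $f\equiv X^n+b$. The residue $\xi$ of an exceptional
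root satisfies $\xi^n=-b$ and $\xi^m=-B/A$. These two equations
determine $\xi$, again because $\gcd(n,m)=1$. Every root of $X^n+b$ in
$\overline{\FF}_p$ has multiplicity $p^{v(n)}=p^s$. Hence at most $p^s$
roots of $f$ reduce to $\xi$, as required.

Suppose now that $m=1$, and put
\[
c=-\frac{B}{A}=-\frac{nb}{(n-1)a}\in\ZZ_p\smallsetminus\{0\}.
\]
Condition \eqref{eq:exceptional} reads $v(\alpha-c)>v(\alpha)$, which
means that $\alpha/c\equiv1$. From the definition of $c$ we obtain
\begin{equation}\label{eq:rescaled}
\frac{n-1}{b}\,f(cY)=\lambda Y^n-nY+n-1,
\qquad\text{where}\quad\lambda=\frac{(n-1)c^n}{b}.
\end{equation}
This polynomial has a root $y\equiv1$. Thus
$\lambda y^n=n(y-1)+1\equiv1$, and so $\lambda\equiv1$. With $Y=1+T$,
the reduction of \eqref{eq:rescaled} is
\[
(1+T)^n-1-nT=\sum_{j=2}^{n}\binom{n}{j}T^j .
\]
The number of exceptional roots is at most the order of vanishing of
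this reduction at $T=0$. It therefore suffices to find $j$ with
$2\le j\le p^s$ and $p\nmid\binom nj$.

If $p\nmid n(n-1)$ we take $j=2$. Otherwise let $t=v(n(n-1))\ge1$. Then
$n=p^tn'+\varepsilon$ with $p\nmid n'$ and $\varepsilon\in\{0,1\}$, and
\[
(1+T)^n\equiv(1+T)^{\varepsilon}\bigl(1+T^{p^t}\bigr)^{n'}.
\]
The coefficient of $T^{p^t}$ on the right is $n'$. So we may take
$j=p^t$, provided that $t\le s$. If $p\mid n-1$, this inequality is
immediate from \eqref{eq:s}. If $p\mid n$, then $n-1$ and $\lambda$ are
units, and so $v(b)=n\,v(c)\ge v(c)$. Taking valuations in
$(n-1)ac=-nb$ and using \eqref{eq:s}, we find
\[
s=t+v(b)-v(c)\ge t .
\]
This completes the proof.
\end{proof}

\begin{proposition}\label{prop:disc}
Let $\Sigma$ be the set of primes dividing $\delta$. Then
\[
D_{K,\Sigma}\le C(\delta)\,\delta^k,\qquad\text{where}\quad
C(\delta)=\prod_{p^s\,\|\,\delta}p^{\,p^s-1}.
\]
\end{proposition}

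\begin{proof}
Fix $p\in\Sigma$, with $v$ and $s$ as above. We estimate the terms of
\eqref{eq:localglobal}. Let $\alpha\in\QQbar_p$ be a root of $g$, put
$E=\QQ_p(\alpha)$, and let $g_\alpha\in\ZZ_p[X]$ be the minimal
polynomial of $\alpha$ over $\QQ_p$. The different of $E/\QQ_p$ divides
$g_\alpha'(\alpha)$ by \cite[Chapter III, \S6]{SerreLF}. We can write
$f=g_\alpha h$ with $h\in\ZZ_p[X]$, and then
$f'(\alpha)=g_\alpha'(\alpha)h(\alpha)$. Hence
$d(E)\le v(f'(\alpha))$. In particular, $d(E)\le s$ if $\alpha$ is not
exceptional.

If $\alpha$ is exceptional, then so are all of its conjugates over
$\QQ_p$. Lemma \ref{lem:exceptional} gives $[E:\QQ_p]\le p^s$. The
ramification index $e$ of $E$ thus satisfies $v(e)\le s$, and
\eqref{eq:hensel} yields $d(E)<s+1$.

The sum in \eqref{eq:localglobal} has $k$ terms, at most $p^s$ of which
come from exceptional roots. So $v(D_K)<ks+p^s$. Both sides are
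integers, and hence $v(D_K)\le ks+p^s-1$. The proposition follows on
combining these estimates for all $p\in\Sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Galois Groups of Trinomials}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:two} and \ref{thm:twentytwo}}
\label{sec:two}

We keep the notation of Section \ref{sec:ram}, and we write $G$ for the
Galois group of $g$. Both theorems follow from the next result, in which
$\delta$ is arbitrary.

\begin{proposition}\label{prop:general}
The field $K$ has a subfield $M$, of degree $r$ say, which is unramified
at all primes not dividing $\delta$ and satisfies
\[
\rd(M)\le C(\delta)^{1/k}\,\delta
\qquad\text{and}\qquad
(S_{k/r})^r\subseteq G\subseteq S_{k/r}\wr S_r .
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of primes dividing $\delta$. Lemma
\ref{lem:inertia} verifies the hypothesis of the Subfield Criterion,
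Proposition \ref{prop:criterion}. The quantity $D_{K,\Sigma}$ is bounded
in Proposition \ref{prop:disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The statement is clear for $k\le2$, since $S_1\wr S_2=S_2$. Let $k\ge3$,
and let $M$ be the subfield from Proposition \ref{prop:general}. No odd
prime ramifies in $M$. As $C(1)=1$ and $C(2)=2$, we have
\[
\rd(M)\le 2^{1+1/k}\le 2^{4/3}.
\]
By Lemma \ref{lem:smalltwo} the field $M$ is $\QQ$ or $\QQ(\sqrt{-1})$.

If $M=\QQ$, then $r=1$ and $G=S_k$. This group is primitive, so $K$ has
no subfields other than $\QQ$ and $K$. As $k\ge3$, it follows that
$\sqrt{-1}\notin K$.

If $M=\QQ(\sqrt{-1})$, then $\sqrt{-1}\in K$ and $r=2$. The group $G$
lies between $S_{k/2}\wr S_2$ and its intransitive subgroup
$(S_{k/2})^2$, which has index $2$. Since $G$ is transitive, it equals
$S_{k/2}\wr S_2$.
\end{proof}

An example of the second case is
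\[
f=X^6-8X+89=(X^3-2X-8)^2+(2X^2+4X-5)^2,
\]
for which $\delta(f)=\gcd(40,534)=2$. The identity splits $f$ into two
distinct conjugate cubics over $\QQ(\sqrt{-1})$. A root of $f$ in this
field would be a Gaussian integer dividing $89$, so it would be a unit
or have absolute value at least $\sqrt{89}$. No such number is a root of
$f$. Both cubics are therefore irreducible. Hence $f$ is irreducible
over $\QQ$ and $\sqrt{-1}\in K$, and its Galois group is $S_3\wr S_2$.

\begin{proof}[Proof of Theorem \ref{thm:twentytwo}]
Let $C=\max\{C(1),\dots,C(22)\}$, and let $\mathcal{M}$ be the set of
number fields $M$ with $D_M\le C\cdot22^{[M:\QQ]}$. It is finite by
Lemma \ref{lem:odlyzko}. If $\delta\le22$, then the subfield $M$ from
Proposition \ref{prop:general} satisfies
\[
D_M\le C(\delta)^{r/k}\,\delta^r\le C\cdot22^r,
\]
because $r\le k$. So $M\in\mathcal{M}$, which proves the first
statement. For the second, let $r_0$ be the largest degree of a field in
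$\mathcal{M}$. The integer $r$ divides $k$ and is at most $r_0$. If $k$
has no prime factor less than or equal to $r_0$, then $r=1$ and $G=S_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fib}}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
Put $g=-X^kF_k(1/X)=X^k+\cdots+X-1$. The roots of $g$ are the inverses
of the roots of $F_k$. So $g$ is irreducible by Brauer's theorem, and it
has the same Galois group as $F_k$. We have
\[
(X-1)\,g=X^{k+1}-2X+1 .
\]
The right-hand side is a standard trinomial with
\[
\delta=\gcd(2k,k+1)=\gcd(2,k+1)\le2 .
\]
Since $g(0)=-1$ and $g(1)=k-1>0$, the polynomial $g$ has a real root.
The field generated by this root does not contain $\sqrt{-1}$. By part
(1) of Theorem \ref{thm:two} the Galois group of $g$ is $S_k$.
\end{proof}

The middle exponent $1$ can be replaced by any exponent coprime to the
degree.

\begin{corollary}\label{cor:schinzel}
Let $n>m\ge1$ be coprime integers with $n\ge3$, and suppose that $(n,m)$
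is neither $(7,2)$ nor $(7,5)$. Then the Galois group of
$(X^n-2X^m+1)/(X-1)$ is $S_{n-1}$.
\end{corollary}

\begin{proof}
Schinzel \cite{Schinzel} proved that this quotient is irreducible over
$\QQ$ under the stated hypotheses. The trinomial $f=X^n-2X^m+1$ is
standard, with $\delta(f)=\gcd(2,n)\le2$. We have $f(1)=0$ and
$f'(1)=n-2m\ne0$, so $f$ takes a negative value near $1$. On the other
hand, $f$ is positive at $0$ and at all large real numbers. Hence $f$
has a real root different from $1$, and part (1) of Theorem
\ref{thm:two} applies.
\end{proof}

\subsection{Open Problems}

The set $\mathcal{M}$ in Theorem \ref{thm:twentytwo} was defined by a
discriminant inequality alone, and it is presumably much larger than
necessary. For $\delta\le2$ only $\QQ$ and $\QQ(\sqrt{-1})$ are needed.

\begin{question}
Let $3\le\delta\le22$. Which number fields occur as proper subfields of
$\QQ(\alpha)$, where $\alpha$ is a root of a standard trinomial $f$ with
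$\delta(f)=\delta$?
\end{question}

Proposition \ref{prop:general} holds for every $\delta$, but the bound
$22$ enters through Lemma \ref{lem:odlyzko}. That lemma becomes false if
$22$ is replaced by a large constant, because infinite class field
towers exist. So discriminant bounds alone cannot answer the following
question.

\begin{question}
Does Theorem \ref{thm:twentytwo} remain true if $22$ is replaced by an
arbitrary constant, with $\mathcal{M}$ depending only on this constant?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
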